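\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A short proof of the growth bounds for Grigorchuk's group]
{Two out of three: a short proof of the growth bounds for Grigorchuk's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the growth function of the first
Grigorchuk group satisfies $e^{\sqrt n}\precsim\gamma(n)\precsim e^{n^\alpha}$,
where $\alpha\approx0.767$ is Bartholdi's exponent. The upper bound rests on one
observation: each of the generators $b,c,d$ produces the letter $a$ on two of
the next three levels of the tree. It follows that every element of length at
most $n$ can be written as a formula of fewer than $72n^\alpha$ symbols. The
proof uses no weighted metric, no analysis of cancellations and no convexity.
\end{abstract}
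\maketitle

\section{Introduction}

Let $G=\langle a,b,c,d\rangle$ be the first Grigorchuk group \cite{G80}, whose
definition is recalled in Section~\ref{s:group}. Let $\gamma(n)$ be the number
of elements of $G$ of word length at most $n$. Define $\eta\approx0.811$ and
$\alpha\approx0.767$ by
\[
  \eta+\eta^2+\eta^3=2,\qquad (2/\eta)^\alpha=2 .
\]

\begin{theorem}
For every real $n\ge1$,
\[
  2^{\sqrt n/4}\le\gamma(n)\le 9^{72n^\alpha}.
\]
In particular, $e^{\sqrt n}\precsim\gamma(n)\precsim e^{n^\alpha}$.
\end{theorem}

Here $f\precsim g$ means that $f(n)\le g(Cn)$ for some constant $C$ and all
$n\ge1$. Changing the finite generating set, or giving the generators positive
weights, changes lengths by a bounded factor. So the last assertion holds for
all such choices.

\subsection*{Previous results}
Grigorchuk \cite{G84} proved the lower bound $e^{\sqrt n}$ and an upper bound
with exponent $\log_{32}31$. The upper bound $e^{n^\alpha}$ is due to Bartholdi
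\cite{B98} and, independently, to Muchnik and Pak \cite{MP}. The two-sided
estimate $e^{\sqrt n}\precsim\gamma(n)\precsim e^{n^\alpha}$ is the main theorem
of \cite{B98}. After improvements of the lower bound by Leonov, Bartholdi and
Brieussel, Erschler and Zheng \cite{EZ} proved, by a much longer argument using
random walks, that $\gamma(n)\succsim e^{n^{\alpha-\varepsilon}}$ for every
$\varepsilon>0$. Thus $\alpha$ is optimal, although the exact growth type is
still unknown \cite{G26}.

We know of three approaches to the exponent $\alpha$.
\begin{enumerate}
\item The standard one \cite{B98} gives the generators the weights $1-\eta^3$,
$\eta^3$, $1-\eta^2$, $1-\eta$. One checks triangle inequalities, so that words
of least weight may be taken alternating, and three identities, which show that
passing to sections contracts the weight. A separate induction turns this into a
growth bound, using concavity and an enumeration of binary trees; see also
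\cite[Chapter~10]{BGS}. The same weights are used in \cite[\S4]{BE} and in the
recent treatment \cite[Example~5.6]{N26}.
\item Muchnik and Pak \cite{MP} combine the combinatorics of words on several
levels of the tree with an analytic ``Growth Theorem''.
\item Bartholdi, Nekrashevych and Zheng \cite{BNZ} recover the exponent by
counting traverses of segments in Schreier graphs, using generating functions.
\end{enumerate}
A compact account of both bounds is \cite[Theorem~4.12]{B17}.

\subsection*{What is new}
The contribution is the proof of the upper bound, in which both of the usual
steps are simplified.

\emph{Contraction.} We count only the letters $a$. On each level this count is a
subadditive function on $G$, so the one inequality we need
(Lemma~\ref{l:three}) is checked on the generators, from a table of zeros and
ones. There are no weights to find and no rewritten words to follow. The
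polynomial $X^3+X^2+X-2$ can be read off the inequality.

\emph{Counting.} We stop at a single level, chosen by pigeonhole
(Lemma~\ref{l:good}), and write the element down. This replaces the concavity
induction and the enumeration of trees, or the Growth Theorem, by a count of
strings over eight symbols.

Describing an element by its sections, and looking three levels down, are ideas
of Grigorchuk \cite{G84}. Comparing several levels in order to reach $\alpha$
also underlies \cite{MP} and \cite{BNZ}, and Lemma~\ref{l:three} is a relative
of their inequalities for words and for traverses.

For the lower bound we claim no new idea. Section~\ref{s:lower} is a short form
of Grigorchuk's doubling argument \cite{G84} (compare \cite{B17}), using the
substitution that appears in Lysenok's presentation \cite{L85}. It replaces the
appeal in \cite{B98} to the theory of Zassenhaus filtrations. No result from the
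literature is used in the proofs below.

\section{The group}\label{s:group}

We work with permutations of the set of finite words over $\{0,1\}$ that
preserve length, composed from right to left. Let $a$ be the involution that
flips the first letter. Given permutations $g$ and $h$, let $(g,h)$ be the
permutation $0w\mapsto0g(w)$, $1w\mapsto1h(w)$. Then
\begin{equation}\label{e:rules}
  (g,h)(g',h')=(gg',hh'),\qquad (g,h)\,a=a\,(h,g).
\end{equation}
The group $G$ is generated by $a$ and the permutations defined recursively by
\begin{equation}\label{e:def}
  b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\end{equation}

Each of $b,c,d$ fixes the words $1^i$. For each $i\ge0$, two of them act on the
words $1^i0w$ by $1^i0w\mapsto1^i0\,a(w)$, and the third fixes these words. The
third is $d$, $c$ or $b$ according as $i\equiv0$, $1$ or $2\pmod 3$. Hence
$V=\{1,b,c,d\}$ is a Klein four-group. In particular, a product of generators in
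which $a$ occurs $m$ times can be written as
\begin{equation}\label{e:form}
  v_0\,a\,v_1\,a\cdots a\,v_m,\qquad v_0,\dots,v_m\in V .
\end{equation}

By \eqref{e:rules} and \eqref{e:def}, every $g\in G$ has a unique expression
\begin{equation}\label{e:split}
  g=(g_0,g_1)\quad\text{or}\quad g=a(g_0,g_1),\qquad g_0,g_1\in G .
\end{equation}
We call $g_0$ and $g_1$ the \emph{sections} of $g$. Taking sections $k$ times
gives a list of $2^k$ elements, the sections of $g$ on \emph{level}~$k$.

\section{The upper bound}

Let $\ell_0(g)$ be the least number of letters $a$ in a word over $\{a,b,c,d\}$
representing $g$, and put
\[
  \ell_{k+1}(g)=\ell_k(g_0)+\ell_k(g_1).
\]
So $\ell_k(g)$ is the sum of $\ell_0$ over the sections of $g$ on level $k$.
Each $\ell_k$ is subadditive: $\ell_k(gh)\le\ell_k(g)+\ell_k(h)$. This is clear
for $k=0$, and follows for all $k$ by induction, since by \eqref{e:rules} the
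sections of $gh$ are either $g_0h_0,\ g_1h_1$ or $g_1h_0,\ g_0h_1$.

\begin{lemma}\label{l:three}
For all $g\in G$ and $k\ge0$,
\[
  \ell_{k+1}(g)+\ell_{k+2}(g)+\ell_{k+3}(g)\le2\ell_k(g)+2^{k+1}.
\]
\end{lemma}

\begin{proof}
The sections of $a$ are trivial, and those of $b,c,d$ are given by
\eqref{e:def}. So each column of the following table determines the next.
\[
\begin{array}{c|c|ccc}
   &\ell_0&\ell_1&\ell_2&\ell_3\\ \hline
  a&1&0&0&0\\
  b&0&1&1&0\\
  c&0&1&0&1\\
  d&0&0&1&1
\end{array}
\]
Thus the subadditive function $\ell_1+\ell_2+\ell_3$ vanishes at $a$ and is at
most $2$ on $V$. Writing $g$ in the form \eqref{e:form} with $m=\ell_0(g)$, we
see that its value at $g$ is at most $2(m+1)$. This is the case $k=0$. Adding
the inequalities of index $k$ for $g_0$ and $g_1$ gives the inequality of index
$k+1$ for $g$.
\end{proof}

Fix $n\ge1$ and an element $g$ of word length at most $n$. Call a level $k\ge0$
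\emph{good} if
\[
  \ell_k(g)\le\eta^kn+2^k .
\]

\begin{lemma}\label{l:good}
Among any three consecutive levels, at least one is good.
\end{lemma}

\begin{proof}
Level $0$ is good. If level $k$ is good, then Lemma~\ref{l:three} and the
equation $2=\eta+\eta^2+\eta^3$ give
\[
  \sum_{i=1}^3\ell_{k+i}(g)\le2\eta^kn+4\cdot2^k
  \le\sum_{i=1}^3\bigl(\eta^{k+i}n+2^{k+i}\bigr).
\]
So one of the levels $k+1$, $k+2$, $k+3$ is good.
\end{proof}

\begin{proof}[Proof of the upper bound]
Three consecutive levels $k$ satisfy $n^\alpha\le2^k<8n^\alpha$. Choose a good
one. The inequality $n^\alpha\le2^k$ says that $n\le(2/\eta)^k$, so
$\ell_k(g)\le2\cdot2^k$.

Expand $g$ by \eqref{e:split} down to level $k$, and write each section on that
level in the form \eqref{e:form} with as few letters $a$ as possible. The result
is a formula for $g$; for $k=2$ it might read
\[
  a\bigl((bac,1),a(d,1ab)\bigr).
\]
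It uses eight different symbols: $1,a,b,c,d$, the two brackets and the comma.
Each of the $2^k-1$ uses of \eqref{e:split} contributes at most four symbols,
and the sections on level $k$ contribute $2\ell_k(g)+2^k\le5\cdot2^k$ symbols.
So the formula has length less than $9\cdot2^k<72n^\alpha$.

The formula determines $g$. Padding it with a ninth, blank symbol to length
$\lfloor72n^\alpha\rfloor$, we obtain $\gamma(n)\le9^{72n^\alpha}$.
\end{proof}

\section{The lower bound}\label{s:lower}

Since $(ad)^2=(b,1)(1,b)=(b,b)$ is an involution, the dihedral group
$D=\langle a,d\rangle$ has at most $8$ elements. For each $g\in G$, fix a
shortest word representing $g$, and replace its letters $a,b,c,d$ respectively
by
\[
  aca=(d,a),\qquad d=(1,b),\qquad b=(a,c),\qquad c=(a,d).
\]
This gives an element $\hat g=(\delta_g,g)$ of $G$, with $\delta_g\in D$. If $g$
has length at most $n$, then its shortest word, which does not contain $aa$, has
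at most $(n+1)/2$ letters $a$. So $\hat g$ has length at most $2n+1$.

If $g$ and $h$ have length at most $n$, the element
\[
  \hat g\,a\,\hat h=a\,(g\delta_h,\ \delta_gh)
\]
therefore has length at most $4n+3$. From this element and $\delta_g$ we recover
first $h$, then $\delta_h$, and then $g$. Hence
$\gamma(n)^2\le8\,\gamma(4n+3)$, that is,
\begin{equation}\label{e:double}
  \gamma(4n+3)/8\ge\bigl(\gamma(n)/8\bigr)^2 .
\end{equation}

None of $aba=(c,a)$, $aca=(d,a)$, $ada=(b,1)$ lies in $V$, because elements of
$V$ have first section $1$ or $a$. So $aVa\cap V=\{1\}$, the sixteen products
$vav'$ with $v,v'\in V$ are distinct, and $\gamma(3)/8\ge2$. By
\eqref{e:double} and induction,
\[
  \gamma(4^{k+1}-1)/8\ge2^{2^k}\qquad(k\ge0).
\]
For $n\ge4$, choose $k$ with $4^{k+1}\le n<4^{k+2}$. Then
$\gamma(n)\ge2^{2^k}\ge2^{\sqrt n/4}$. For $1\le n<4$ we have
$\gamma(n)\ge2\ge2^{\sqrt n/4}$. This completes the proof of the theorem.\qed

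\subsection*{Remark}
The table in Lemma~\ref{l:three} also explains the weights of \cite{B98}. They
are exactly the values at $a,b,c,d$ of the function
$(1-\eta^3)\ell_0+(1-\eta^2)\ell_1+(1-\eta)\ell_2$.

\begin{thebibliography}{99}

\bibitem{B98} L.~Bartholdi, \emph{The growth of Grigorchuk's torsion group},
Internat. Math. Res. Notices (1998), no.~20; arXiv:math/0012108.

\bibitem{B17} L.~Bartholdi, \emph{Amenability of groups and $G$-sets},
arXiv:1705.04091 (2017).

\bibitem{BE} L.~Bartholdi and A.~Erschler, \emph{Growth of permutational
extensions}, Invent. Math. \textbf{189} (2012); arXiv:1011.5266.

\bibitem{BGS} L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v{S}uni\'k, \emph{Branch
groups}, Handbook of Algebra, vol.~3, North-Holland, 2003; arXiv:math/0510294.

\bibitem{BNZ} L.~Bartholdi, V.~Nekrashevych and T.~Zheng, \emph{Growth of groups
with linear Schreier graphs}, arXiv:2205.01792 (2022).

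\bibitem{EZ} A.~Erschler and T.~Zheng, \emph{Growth of periodic Grigorchuk
groups}, Invent. Math. \textbf{219} (2020); arXiv:1802.09077.

\bibitem{G80} R.~I.~Grigorchuk, \emph{On Burnside's problem on periodic groups},
Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no.~1, 53--54.

\bibitem{G84} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated
groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{48} (1984), no.~5, 939--985.

\bibitem{G26} R.~I.~Grigorchuk, \emph{On the reduction of GAP Conjecture to
certain classes of groups and around}, arXiv:2611.16279 (2026).

\bibitem{L85} I.~G.~Lysenok, \emph{A system of defining relations for the
Grigorchuk group}, Mat. Zametki \textbf{38} (1985), 503--511.

\bibitem{MP} R.~Muchnik and I.~Pak, \emph{On growth of Grigorchuk groups},
Internat. J. Algebra Comput. \textbf{11} (2001), 1--17.

\bibitem{N26} V.~Nekrashevych, \emph{Conformal dimension and self-similar
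groups}, arXiv:2610.19260 (2026).

\end{thebibliography}
\end{document}
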